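\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\QQ{{\bf Q}}
\def\ZZ{{\bf Z}}
\def\Qb{\overline{\QQ}}
\def\Zb{\overline{\ZZ}}
\def\Vb{\overline{V}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\gothp{\mathfrak{p}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\res{\mathrm{res}}
\def\cc{\langle c\rangle}

\begin{document}

\title{A short proof of the cotorsion theorem\\ for Artin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be a finite Galois extension of $\QQ$ with group $\Delta$, and let $\rho$ be a nontrivial irreducible representation of $\Delta$ over $\Qb$, with character $\chi$ and degree $d$. Fix an odd prime $p$ and an embedding of $\Qb$ in $\Qb_p$. The embedding singles out a prime $\gothp$ of $K$, with decomposition group $\Delta_{\gothp}$. Fix also a complex conjugation $c\in\Delta$, and write $d^+$ for the dimension of the space of vectors fixed by $\rho(c)$. Greenberg and Vatsal \cite{GV} developed an Iwasawa theory for $\rho$ under the following assumption.
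\bigskip

\noindent {\bf Hypothesis A:} {\em The order of $\Delta$ is prime to $p$, we have $d^+=1$, and a character $\varepsilon$ of $\Delta_{\gothp}$ of degree $1$ is given which appears exactly once in $\rho|_{\Delta_{\gothp}}$.}
\bigskip

Realize $\rho$ on a vector space $V$ over a finite extension $\cF$ of $\QQ_p$, with ring of integers $\cO$. Let $V^+$ be a $\Delta_{\gothp}$-stable line in $V$. Whenever Hypothesis A is assumed, $\cF$ contains the values of $\varepsilon$ and $V^+$ is the $\varepsilon$-eigenline. Choose a $\Delta$-stable $\cO$-lattice $T\subset V$, put $D=V/T$, and let $D^+$ be the image of $V^+$ in $D$.

Write $\QQ_\infty=\bigcup_n\QQ_n$ for the cyclotomic $\ZZ_p$-extension of $\QQ$, where $[\QQ_n:\QQ]=p^n$. Put $\Gamma=\Gal(\QQ_\infty/\QQ)$ and $\Lambda=\cO[[\Gamma]]$. For $0\le n\le\infty$, the Selmer group is
\[
S(\QQ_n)=\ker\Big(H^1(\QQ_n,D)\longrightarrow\prod_{\nu\nmid p}H^1(\QQ_{n,\nu}^{unr},D)\times H^1(\QQ_{n,\pi}^{unr},D/D^+)\Big),
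\]
where $\nu$ runs over finite primes and $\pi$ is the prime above $p$. Its Pontryagin dual will be called $X(\QQ_n)$. Under Hypothesis A these are the groups $S_{\chi,\varepsilon}(\QQ_n)$ and $X_{\chi,\varepsilon}(\QQ_n)$ of \cite{GV}. Our purpose is to give short proofs of the two main theorems established there (propositions 3.1 and 4.2 of that paper).
\bigskip

\noindent {\bf Theorem 1.} {\em Under Hypothesis A, the group $S(\QQ_n)$ is finite for every integer $n\ge0$.}
\bigskip

\noindent {\bf Theorem 2.} {\em Under Hypothesis A, $X(\QQ_\infty)$ is a finitely generated torsion $\Lambda$-module.}
\bigskip

Greenberg and Vatsal prove theorem 1 by comparing isotypic components of local and global units with the help of the Baker--Brumer theorem. They pass to theorem 2 through a control theorem, whose proof uses the local and global Euler characteristic formulas, a case of Leopoldt's conjecture, and a surjectivity theorem for global-to-local maps. Maksoud \cite{Mak1} independently obtained results of the same kind, allowing $p$ to divide $|\Delta|$. He too proves finiteness at every layer and then a control theorem. In \cite{Mak2}, for $\rho$ unramified at $p$, he uses Coleman maps and Poitou--Tate duality to show that $X(\QQ_\infty)$ is torsion exactly when some twisted $p$-adic regulator is nonzero. In each of these papers, the unconditional result for $d^+=1$ rests on the Baker--Brumer theorem.

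The point of the present paper is that theorem 2 needs neither theorem 1 nor the Baker--Brumer theorem. The earlier proofs consider one character of $\Gamma$ at a time, and so must exclude a single linear relation among $p$-adic logarithms. But if $X(\QQ_\infty)$ is not torsion, then such a relation holds for {\em every} nontrivial character of finite order. Fourier inversion turns these relations into one relation, with a fixed number of terms and fixed coefficients, which is satisfied by arbitrarily many independent tuples of units. So overdetermined a system is excluded by estimating one determinant, and we do this in full in section 5.

The resulting proof of theorem 2 uses class field theory, Dirichlet's unit theorem, Nakayama's lemma and B\'ezout's theorem. The only cohomological tool is the inflation-restriction sequence. The proof never asks whether the coefficients of the relation are algebraic, and so it gives more.
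\bigskip

\noindent {\bf Theorem 3.} {\em Assume that $p\nmid|\Delta|$ and $d^+\ge1$. Then $X(\QQ_\infty)$ is a finitely generated torsion $\Lambda$-module for every $\Delta_{\gothp}$-stable line $V^+$.}
\bigskip

\noindent We have not found this statement in the literature for lines which are not defined over $\Qb$. For such lines theorem 1 can be false (remark 4.3).

For theorem 1 we still quote the Baker--Brumer theorem. Something of the kind is to be expected, since the case $d=1$ contains Leopoldt's conjecture for real abelian fields of degree prime to $p$. The deduction takes only a few lines from the relation just mentioned. A reader who is content to quote Baker--Brumer for theorem 2 as well can omit section 5 (remark 4.2).

The individual devices have precedents. The computation with local units in section 2 follows Bella\"iche and Dimitrov \cite{BD}. The use of a Minkowski unit in section 3 goes back to Ax \cite{Ax} and Brumer \cite{Bru}; see also \cite{EKW}. Propositions 2.1 and 4.1 together are an elementary version of one direction of Maksoud's criterion. Lemma 5.1 is a weak special case of a theorem of Waldschmidt \cite{Wal}, of which Dasgupta \cite{Das} has given an exposition. We prove it by combining a zero estimate in the manner of Masser \cite{Mas} with Laurent's interpolation determinants \cite{Lau}. What we add is the observation that, in the cyclotomic tower, this weak case is enough. A proof of the algebraic independence of $p$-adic logarithms has recently been announced (see the account in \cite{ATG}). It would contain both of our transcendence inputs, but nothing below depends on it.

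\section{Class field theory for Artin representations}

From now on we assume that $p\nmid|\Delta|$ and $d^+\ge1$. Hypothesis A will be needed only in section 3. Put $K_n=K\QQ_n$ and $\Gamma_n=\Gamma^{p^n}$. Since $p\nmid|\Delta|$, the primes above $p$ are totally ramified in $K_\infty/K$, and the group $\Delta_n=\Gal(K_n/\QQ)$ is $\Delta\times\Gamma/\Gamma_n$. As $\QQ_n$ is real, $c$ is also a complex conjugation in $\Delta_n$.

For $0\le n\le\infty$, let $M_n$ be the maximal abelian pro-$p$ extension of $K_n$ unramified outside $p$. Let $Y_n=\Gal(M_n/K_n)$, and let $I_n\subseteq Y_n$ be the inertia group of the prime $\gothp_n$ of $K_n$ above $\gothp$. The action of $\Gamma$ on $Y_n$ preserves $I_n$. All homomorphisms below are continuous. Because $p\nmid|\Delta|$, restriction to $K_n$ identifies $H^1(\QQ_n,D)$ with $\Hom_\Delta(G_{K_n},D)$, and is injective on the local cohomology groups. Hence
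\begin{equation}\label{sel}
S(\QQ_n)=\{\xi\in\Hom_\Delta(Y_n,D)\ :\ \xi(I_n)\subseteq D^+\}.
\end{equation}

Now let $n$ be finite. By class field theory, the reciprocity map
\begin{equation}\label{rec}
\prod_{\mathfrak P\mid p}\cO_{K_{n,\mathfrak P}}^\times\longrightarrow Y_n
\end{equation}
is $\Delta_n$-equivariant, kills the global units, has finite cokernel, and sends the factor at $\gothp_n$ onto $I_n$. In particular, $Y_n$ is finitely generated over $\ZZ_p$ and $X(\QQ_n)$ is finitely generated over $\cO$. Put $\Vb=V\otimes_\cF\Qb_p$ and $\Vb^+=V^+\otimes_\cF\Qb_p$. Applying $\Hom_\cO(\cF/\cO,\cdot)$ to (\ref{sel}) and extending scalars, we find that the linear dual of $X(\QQ_n)\otimes_\cO\Qb_p$ is
\[
W_n=\{f\in\Hom_\Delta(Y_n,\Vb)\ :\ f(I_n)\subseteq\Vb^+\}.
\]
We say that a character $\varphi$ of $\Gamma/\Gamma_n$ {\em occurs in} $W_n$ if some nonzero $f\in W_n$ satisfies $f(\tau y)=\varphi(\tau)f(y)$ for all $\tau\in\Gamma/\Gamma_n$ and $y\in Y_n$.

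Choose a nonzero vector $v\in\Vb^+$. Since $d^+\ge1$, we can also choose a nonzero linear form $\lambda$ on $\Vb$ with $\lambda\circ c=\lambda$. Define
\[
a(\delta)=\lambda(\delta^{-1}v)\qquad(\delta\in\Delta).
\]
This is a function on $\Delta/\cc$. It is not zero, because the translates of $v$ span $\Vb$. Its values add up to zero, because $\Vb^\Delta=0$. Therefore {\em $a$ is not constant}.
\bigskip

\noindent {\bf Proposition 2.1.} {\em If $\varphi$ occurs in $W_n$, then every unit $u$ of $K_n$ fixed by $c$ satisfies
\begin{equation}\label{rel}
\sum_{\tau\in\Gamma/\Gamma_n}\varphi(\tau)^{-1}\sum_{\delta\in\Delta/\cc}a(\delta)\log_p(\delta\tau u)=0.
\end{equation}}

\noindent {\em Proof.} Let $\delta\tau\in\Delta_n$ act on $\Vb$ by $\varphi(\tau)\rho(\delta)$. By assumption there is a nonzero $f\in W_n$ which is $\Delta_n$-equivariant. Let $\cK\subset\Qb_p$ be the completion of $K_n$ at $\gothp_n$, and let $H=\Gal(\cK/\QQ_p)\subseteq\Delta_n$. Composing $f$ with (\ref{rec}) gives an $H$-equivariant homomorphism $f_\gothp:\cO_\cK^\times\to\Vb^+$.

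The logarithm identifies $\cO_\cK^\times\otimes\QQ$ with $\cK$, and the elements of $H$ form a $\Qb_p$-basis of the space of $\QQ_p$-linear maps $\cK\to\Qb_p$. So there are unique vectors $w_\sigma\in\Vb^+$ such that
\[
f_\gothp(x)=\sum_{\sigma\in H}\log_p(\sigma x)\,w_\sigma .
\]
By uniqueness, equivariance forces $w_\sigma=\sigma^{-1}w_1$. If $w_1$ were zero, then $f$ would vanish on $I_n$ and its conjugates. It would then factor through the finite cokernel of (\ref{rec}), and be zero. Hence we may scale $f$ so that $w_1=v$.

The component of $u$ at the prime $g^{-1}\gothp_n$ is sent by $f$ to $g^{-1}f_\gothp(gu)$. Since (\ref{rec}) kills $u$, we get
\[
0=\sum_{g\in H\backslash\Delta_n}g^{-1}f_\gothp(gu)=\sum_{g\in\Delta_n}\log_p(gu)\,g^{-1}v .
\]
Apply $\lambda$. The term with $g=\delta\tau$ becomes $\varphi(\tau)^{-1}a(\delta)\log_p(\delta\tau u)$, which depends only on $\tau$ and the coset $\delta\cc$. This gives (\ref{rel}). \hfill$\blacksquare$
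\bigskip

We will apply (\ref{rel}) to just one unit in each layer. Dirichlet's unit theorem, in its equivariant form, says that $\cO_{K_n}^\times\otimes\QQ$ is isomorphic to the quotient of $\QQ[\Delta_n/\cc]$ by the line spanned by the sum of all the cosets. Take a unit corresponding to a nonzero multiple of the identity coset, and multiply it by its conjugate under $c$. The result is a {\em Minkowski unit} $\eta$: it is fixed by $c$, and for integers $m_g$,
\begin{equation}\label{mink}
\prod_{g\in\Delta_n/\cc}(g\eta)^{m_g}\ \text{ is a root of unity}\quad\Longleftrightarrow\quad\text{all the $m_g$ are equal.}
\end{equation}

\section{Selmer groups and units 1}

This section contains the proof of theorem 1. It is the only place where we use the Baker--Brumer theorem \cite{Bru}, which reads as follows: {\em if the $p$-adic logarithms of finitely many algebraic $p$-adic units are linearly independent over $\QQ$, then they are linearly independent over $\Qb$.}
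\bigskip

\noindent {\em Proof of theorem 1.} The $\varepsilon$-eigenline and the $c$-invariant linear forms are defined over $\Qb$, as is $\rho$. We may therefore choose $v$ and $\lambda$ so that $a$ has algebraic values.

Suppose that $S(\QQ_n)$ is infinite. Then $W_n\neq0$, so some character $\varphi$ occurs in it. For $u=\eta$, equation (\ref{rel}) is a $\Qb$-linear relation among the numbers $\log_p(g\eta)$, $g\in\Delta_n/\cc$. By (\ref{mink}), these numbers have sum zero, and they become linearly independent over $\QQ$ when any one of them is omitted. By the Baker--Brumer theorem, the coefficients $\varphi(\tau)^{-1}a(\delta)$ must all be equal. Taking $\tau=1$ shows that $a$ is constant, which is false. \hfill$\blacksquare$

\section{Selmer groups and units 2}

We turn to theorem 3, which includes theorem 2. Section 3 is not used in the proof. Write $X$ for $X(\QQ_\infty)$. The following takes the place of a control theorem.
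\bigskip

\noindent {\bf Proposition 4.1.} {\em The $\Lambda$-module $X$ is finitely generated. If it is not torsion, then for every $n$, every nontrivial character of $\Gamma/\Gamma_n$ occurs in $W_n$.}
\bigskip

\noindent {\em Proof.} Since $V^\Delta=0$ and $p\nmid|\Delta|$, we have $H^0(\QQ_\infty,D)=D^\Delta=0$. Also, $\QQ_\infty/\QQ_n$ is unramified outside $p$. The inflation-restriction sequence thus gives an isomorphism
\[
\res:\ \Hom_\Delta(Y_n,D)\longrightarrow\Hom_\Delta(Y_\infty,D)^{\Gamma_n}.
\]
The case $n=0$ shows that $X_\Gamma$ is finitely generated over $\cO$. By Nakayama's lemma, $X$ is finitely generated over $\Lambda$.

Let $\gamma$ be a topological generator of $\Gamma$. It preserves $I_n$ and acts trivially on the quotient $\Gal(K_\infty/K_n)$ of $Y_n$. So $(\gamma-1)I_n$ lies in $I_n\cap\Gal(M_n/K_\infty)$, which is the image of $I_\infty$. By (\ref{sel}), if $\res(\xi)\in S(\QQ_\infty)$, then $\xi\circ(\gamma-1)\in S(\QQ_n)$. In other words, $\gamma-1$ kills the cokernel of the injection $S(\QQ_n)\to S(\QQ_\infty)^{\Gamma_n}$. Dually, it kills the kernel of the surjection $X_{\Gamma_n}\to X(\QQ_n)$. For a nontrivial character $\varphi$ of $\Gamma/\Gamma_n$ we have $\varphi(\gamma)\neq1$, and so
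\[
X\otimes_{\Lambda,\varphi}\Qb_p\ \cong\ X(\QQ_n)\otimes_{\Lambda,\varphi}\Qb_p .
\]
If $X$ is not torsion, then its support is all of $\mathrm{Spec}\,\Lambda$, and the left side is nonzero for every $\varphi$. Every nontrivial character then occurs in $X(\QQ_n)\otimes_\cO\Qb_p$, and hence also in its dual $W_n$. \hfill$\blacksquare$
\bigskip

\noindent {\em Proof of theorems 2 and 3.} Let $N$ be the number of elements of $\Delta/\cc$. It is at least $2$, since $a$ is not constant. Choose $n$ with $p^n>2N^2$, and let $\eta$ be a Minkowski unit of $K_n$.

Suppose that $X$ is not torsion. By propositions 4.1 and 2.1, all the nontrivial Fourier coefficients of the function
\[
\tau\ \longmapsto\ \sum_{\delta\in\Delta/\cc}a(\delta)\log_p(\delta\tau\eta)
\]
on $\Gamma/\Gamma_n$ vanish. This function is therefore constant. Putting $x_{\tau,\delta}=\delta\tau\eta/\delta\eta$, we obtain
\[
\sum_{\delta\in\Delta/\cc}a(\delta)\log_p x_{\tau,\delta}=0\qquad\text{for all }\tau\neq1 .
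\]
The units $x_{\tau,\delta}$ with $\tau\ne1$ are multiplicatively independent. Indeed, a relation among them is a relation among the $g\eta$ whose exponents add up to zero, and by (\ref{mink}) those exponents all vanish.

The matrix $(\log_p x_{\tau,\delta})$ has $N$ columns and $p^n-1\ge2N^2$ rows. Its columns are linearly dependent, because $a\neq0$. This contradicts lemma 5.1 below. \hfill$\blacksquare$
\bigskip

\noindent {\bf Remark 4.2.} Theorem 1 says that $W_n=0$ under Hypothesis A. Theorem 2 thus also follows at once from theorem 1 and proposition 4.1, without section 5.
\bigskip

\noindent {\bf Remark 4.3.} Theorem 3 cannot be obtained by proving finiteness at every layer. Suppose that $d=2$, that $d^+=1$, and that $p$ splits completely in $K$. Then $\rho$ occurs twice in the semi-local units of $K$ and once in the global units. By (\ref{rec}), there is a nonzero $f\in\Hom_\Delta(Y_0,V)$. The group $I_0$ is a quotient of $1+p\ZZ_p$, so $f(I_0)$ lies in a line $V^+$. This line is stable under the trivial group $\Delta_\gothp$. The corresponding Selmer group $S(\QQ)$ is infinite, although $X(\QQ_\infty)$ is torsion.

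\section{The $p$-adic logarithms of independent units}

It remains to prove the following lemma. Waldschmidt's theorem gives the same conclusion as soon as $r>N(N-1)$. The tower supplies as many rows as we please, so we can afford crude estimates.
\bigskip

\noindent {\bf Lemma 5.1.} {\em Let $N\ge2$ and $r\ge2N^2$. Let $x_{ij}$, for $1\le i\le r$ and $1\le j\le N$, be multiplicatively independent units of a number field $L\subset\Qb_p$. Then the matrix $(\log_p x_{ij})$ has rank $N$.}
\bigskip

We use B\'ezout's theorem in the following form \cite{Hei}: {\em over an algebraically closed field, the common zero set of any family of polynomials in $N$ variables of degree at most $e$, where $e\ge1$, has at most $e^N$ irreducible components.} (Impose the equations one at a time. The sum of $\deg(C)\,e^{\dim C}$ over the components $C$ starts at $e^N$ and never increases.)
\bigskip

\noindent {\em Proof.} Replacing the $x_{ij}$ by a common power, we may assume that they are all congruent to $1$ modulo $p^2$. Suppose that the columns satisfy a nontrivial linear relation. After dividing by a coefficient of largest absolute value and renumbering, it reads
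\begin{equation}\label{dep}
\log_p x_{iN}=\sum_{j<N}b_j\log_p x_{ij}\qquad(1\le i\le r),
\end{equation}
with $b_j$ in the ring of integers $\Zb_p$ of $\Qb_p$.

Regard $x_i=(x_{i1},\dots,x_{iN})$ as a point of the torus $(\Qb_p^\times)^N$. For an integer $s\ge0$, let
\[
A(s)=\{x_1^{s_1}\cdots x_r^{s_r}\ :\ 0\le s_i\le s\}.
\]
This set has $(s+1)^r$ elements, and the quotient of any two distinct elements has multiplicatively independent coordinates. Now take $s\ge N$, and put
\[
B=s^{2N-1},\qquad R=B^N,\qquad k=s^{2N+1}.
\]
We consider the matrix with entries $y^m=y_1^{m_1}\cdots y_N^{m_N}$. Its rows are indexed by $y\in A(Ns)$, and its $R$ columns by $m\in\{0,\dots,B-1\}^N$.
\medskip

\noindent {\bf (a) The matrix has rank $R$.} If not, some nonzero polynomial $P(z)=\sum_m c_mz^m$, of degree less than $B$ in each variable, vanishes on $A(Ns)$. For $0\le t\le N$, let
\[
Z_t=\{z\in(\Qb_p^\times)^N\ :\ P(yz)=0\ \text{ for all }y\in A(ts)\}.
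\]
Then $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_N\ni1$ and $\dim Z_0\le N-1$. Hence $\dim Z_t=\dim Z_{t+1}$ for some $t<N$. Let $C$ be an irreducible component of $Z_{t+1}$ of this dimension. For $y\in A(s)$, the translate $yC$ lies in $Z_t$, and so it is a component of $Z_t$.

These translates are distinct. Otherwise $hC=C$ for some $h$ with multiplicatively independent coordinates. For $z\in C\subseteq Z_0$ we would then have $\sum_m c_mz^m(h^m)^l=P(h^lz)=0$ for all $l\ge0$. The numbers $h^m$ are distinct, so Vandermonde's determinant would give $P=0$.

Thus $Z_t$ has more than $s^{2N^2}$ components. But it is defined in the torus by polynomials of degree at most $NB$. By B\'ezout's theorem it has at most $(NB)^N=N^Ns^{2N^2-N}\le s^{2N^2}$ components. This contradiction proves (a).

We may now choose a nonzero $R\times R$ minor $\Theta$ of the matrix. It is an algebraic integer in $L$.
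\medskip

\noindent {\bf (b) The minor is highly divisible by $p$.} For $y\in A(Ns)$ and $j<N$, put $\ell_j(y)=p^{-1}\log_p y_j$, which lies in $p\Zb_p$. By (\ref{dep}),
\[
y^m=\exp\Big(p\sum_{j<N}(m_j+b_jm_N)\,\ell_j(y)\Big).
\]
Since $p^l/l!\in\ZZ_p$ for all $l$, the right side is a power series in $\ell_1(y),\dots,\ell_{N-1}(y)$ whose coefficients lie in $\Zb_p$ and do not depend on $y$. The terms of degree at least $k$ are divisible by $p^k$. The number of monomials of degree less than $k$ is at most $k^{N-1}=R/s\le R/2$.

It follows that $\Theta=\det(E_0+p^kE_1)$, where $E_0$ and $E_1$ have entries in $\Zb_p$ and $E_0$ has rank at most $R/2$. Expand this determinant by linearity in the columns. Every nonzero term takes at least $R/2$ of its columns from $p^kE_1$. So $\mathrm{ord}_p\Theta\ge kR/2$. The other conjugates of $\Theta$ are integral, and its norm is a nonzero rational integer. Therefore
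\[
\log|\mathrm{Norm}_{L/\QQ}\Theta|\ \ge\ \tfrac12\,R\,s^{2N+1}\log p .
\]

\noindent {\bf (c) The minor is too small for this.} Each entry $y^m$ is a monomial in the $x_{ij}$ with exponents between $0$ and $NsB=Ns^{2N}$. Its complex absolute values are thus at most $\exp(\kappa s^{2N})$, where $\kappa$ does not depend on $s$. Expanding the determinant and using $R!\le R^R$, we find
\[
\log|\mathrm{Norm}_{L/\QQ}\Theta|\ \le\ [L:\QQ]\,R\,\big(\log R+\kappa s^{2N}\big).
\]
Since $\log R=O(\log s)$, this contradicts (b) when $s$ is large. \hfill$\blacksquare$

\end{document}
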